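\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{A trichotomy for kernels by $H$-walks and $H$-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the arcs of a digraph $D$ are colored with the vertices of a fixed digraph $H$. A walk of $D$ is an $H$-walk if its colors form a walk of $H$. Galeana-S\'anchez and Hern\'andez-Cruz showed that deciding whether $D$ has a kernel by $H$-walks is either trivial or $NP$-complete, and asked whether there is a dichotomy for $H$-paths.

We determine the complexity for every $H$ and every bound $r\in\{1,2,\dots,\infty\}$ on the number of times a walk may visit a vertex. The problem is trivial, $NP$-complete or $\Theta_2^p$-complete. The last case occurs when $r$ is smaller than an explicit parameter of $H$. For $r=1$ this answers the question on paths. For $r=\infty$ we strengthen the known dichotomy: every hard case remains hard for planar digraphs with in-degrees and out-degrees at most $2$.
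\end{abstract}

\section{Introduction}\label{sec:intro}

The study of kernels in arc-colored digraphs starts with the theorem of Sands, Sauer and Woodrow \cite{SSW}: when only two colors are used, a kernel by monochromatic paths always exists. Linek and Sands \cite{LS} proposed to describe the permitted changes of color by a digraph $H$, which may have loops. In an \emph{$H$-arc-colored} digraph $D$ the colors are vertices of $H$, and an \emph{$H$-walk} is a walk in which the colors of any two consecutive arcs form an arc of $H$.

Let $r\in\{1,2,\dots,\infty\}$. An \emph{$(H,r)$-walk} is an $H$-walk that visits no vertex more than $r$ times; it is $r$-simple in the terminology of \cite{ABGH}. An \emph{$(H,r)$-kernel} of $D$ is a set $K\subseteq V_D$ such that no $(H,r)$-walk joins two different vertices of $K$, and every vertex outside $K$ has an $(H,r)$-walk to $K$. For $r=\infty$ this is a \emph{kernel by $H$-walks}, and for $r=1$ it is a \emph{kernel by $H$-paths}. With $H$ and $r$ fixed, the \emph{$(H,r)$-kernel problem} asks whether a given $D$ has an $(H,r)$-kernel. The digraph $H$ is \emph{panchromatic} if the answer for $r=\infty$ is always positive.

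Galeana-S\'anchez and Hern\'andez-Cruz \cite{GH} proved that the problem for $r=\infty$ is $NP$-complete unless $H$ is panchromatic. They obtained hardness for planar or bipartite inputs for some choices of $H$, and suggested that the input could be restricted in the other cases too. Their main open question was whether a dichotomy holds for $r=1$.

One parameter governs all values of $r$. Call an arc of $H$ \emph{cyclic} if it lies on a cycle, where loops count as cycles. A \emph{ladder} of length $m$ is a sequence $(a_1,b_1),\dots,(a_m,b_m)$ of cyclic arcs such that, whenever $i<j$, there is a walk from $a_i$ to $b_j$ in $H$ but $(a_i,b_j)\notin A_H$. Let $\rho(H)$ be the greatest length of a ladder. The vertices $a_i$ are distinct, so $0\le\rho(H)\le|V_H|$; a directed cycle attains the upper bound.

Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with $O(\log n)$ queries to an $NP$ oracle. A $\Theta_2^p$-complete problem is not in $NP$ unless $NP=coNP$. We can now state our main result.

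\begin{thm}\label{main}
Let $H$ be a digraph and let $r\in\{1,2,\dots,\infty\}$.
\begin{enumerate}
\item[(i)] If $r\ge\rho(H)$ and $H$ is panchromatic, then every $H$-arc-colored digraph has an $(H,r)$-kernel.
\item[(ii)] If $r\ge\rho(H)$ and $H$ is not panchromatic, then the $(H,r)$-kernel problem is $NP$-complete, even for planar digraphs with $\Delta^+,\Delta^-\le2$. If every vertex of $H$ has a loop, these digraphs can also be required to be bipartite.
\item[(iii)] If $r<\rho(H)$, then the $(H,r)$-kernel problem is $\Theta_2^p$-complete, even for digraphs with $\Delta^+,\Delta^-\le r+1$.
\end{enumerate}
\end{thm}

The case $r=\infty$ contains the dichotomy of \cite{GH}. The case $r=1$ takes the following form.

\begin{cor}\label{paths}
The kernel by $H$-paths problem is $\Theta_2^p$-complete if $H$ has vertices $a$ and $b$, possibly equal and each lying on a cycle, such that there is a walk from $a$ to $b$ but $(a,b)\notin A_H$. Every instance is positive if $H$ is transitive, has a loop at every vertex and has at most two strong components. For every other $H$ the problem is $NP$-complete.
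\end{cor}

The ordinary kernel problem is $NP$-complete by a theorem of Chv\'atal \cite{C}, and Fraenkel \cite{F} showed that it stays so for planar digraphs with $\Delta^+,\Delta^-\le2$ and $\Delta\le3$. Bai, Fujita and Zhang \cite{BFZ} proved $NP$-hardness for kernels by properly colored paths. Corollary \ref{paths} shows that this problem is $\Theta_2^p$-complete, already with two colors. The complexity of finding a single $H$-path is covered by the classification of regular simple path queries of Bagan, Bonifati and Groz \cite{BBG}.

Panchromatic patterns were first studied by Arpin and Linek \cite{AL}. The proof in \cite{GH} uses the description of these patterns given in \cite{GS}. Ben\'itez-Bobadilla, Galeana-S\'anchez and Hern\'andez-Cruz \cite{BGH}, in their work on the existence of kernels by $H$-paths, found an error in the proof of that description and noted that the dichotomy survives it. Our proof depends on neither \cite{GS} nor \cite{GH}.

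All digraphs are finite, and input digraphs have no loops or parallel arcs. Walks, paths and cycles are directed, and a walk may have length zero. We write $\Delta^+$, $\Delta^-$ and $\Delta$ for the largest out-degree, in-degree and total degree. A digraph is \emph{looped} if it has a loop at every vertex. When $H$ and $r$ are understood, $u$ \emph{reaches} $v$ if there is an $(H,r)$-walk from $u$ to $v$. If a walk enters a vertex with color $a$ and leaves it with color $b$, then $(a,b)$ is its \emph{transition} at that visit. Hardness refers to polynomial time many-one reductions.

Section \ref{sec:reach} proves the upper bounds in Theorem \ref{main}. Section \ref{sec:obs} finds the configurations in $H$ that the planar reductions use. Section \ref{sec:red} builds the reduction for $r<\rho(H)$. Section \ref{sec:main} gives the planar reductions and completes the proofs, and Section \ref{sec:concl} discusses the sharpness of the restrictions on the input.

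\section{Deciding reachability}\label{sec:reach}

Ladders are what prevents us from shortening an $H$-walk at a repeated vertex.

\begin{lem}\label{short}
Let $W$ be an $H$-walk and let $w$ be a vertex other than its ends. If all transitions of $W$ at $w$ are cyclic, then by deleting closed subwalks that start at $w$ we can obtain an $H$-walk that visits $w$ at most $\rho(H)$ times.
\end{lem}

\begin{proof}
Let $(a_1,b_1),\dots,(a_m,b_m)$ be the transitions at $w$, in order. Split $\{1,\dots,m\}$ greedily into consecutive intervals $[i_1,j_1],\dots,[i_\ell,j_\ell]$, where $j_k$ is the largest $j$ with $(a_{i_k},b_j)\in A_H$. For each $k$, delete the part of $W$ between visits $i_k$ and $j_k$. The result is an $H$-walk with $\ell$ visits to $w$.

If $k<k'$, then $i_{k'}>j_k$, so $(a_{i_k},b_{i_{k'}})\notin A_H$. The colors of $W$ give a walk from $a_{i_k}$ to $b_{i_{k'}}$. Hence the arcs $(a_{i_k},b_{i_k})$ form a ladder, and $\ell\le\rho(H)$.
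\end{proof}

As in \cite{BBG}, our algorithm keeps track of only a bounded number of vertices.

\begin{thm}\label{upper}
If $r\ge\rho(H)$, then reachability by $(H,r)$-walks can be decided in polynomial time, so the $(H,r)$-kernel problem is in $NP$. For every $r$ the problem is in $\Theta_2^p$.
\end{thm}

\begin{proof}
For $r=\infty$, a breadth-first search that remembers the last arc decides reachability, as in \cite{GH}. Let $r\ge\rho(H)$ be finite. We claim that $u$ reaches $v$ if and only if there are a set $X\supseteq\{u,v\}$ with $|X|\le|V_H|+1$ and an $H$-walk from $u$ to $v$ that visits each vertex of $X$ at most $r$ times and has only cyclic transitions outside $X$.

A transition that is not cyclic leaves a strong component of $H$ for good. An $H$-walk therefore has at most $|V_H|-1$ of them, which proves necessity. For sufficiency, apply Lemma \ref{short} to the vertices outside $X$, one at a time. No step adds a visit or creates a transition at another vertex, so we end with an $(H,r)$-walk.

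There are polynomially many sets $X$. For each of them the condition is tested by a search whose states consist of the last arc and the numbers of visits to the vertices of $X$. This proves the first assertion.

For the second we may assume that $r$ is finite, and we use the standard census argument \cite{He}. An $(H,r)$-walk has length less than $r|V_D|$, so the question whether at least $k$ ordered pairs of vertices are joined by $(H,r)$-walks is in $NP$. Binary search finds the exact number $k$ of such pairs with $O(\log|V_D|)$ queries. One more query asks whether there are $k$ pairs, each with a certifying walk, together with a kernel of the relation formed by these pairs.
\end{proof}

\section{Obstructions in the pattern}\label{sec:obs}

A vertex of $H$ is \emph{universal} if it dominates every vertex of $H$, including itself. Let $U$ be the set of universal vertices and let $N=V_H\setminus U$. A \emph{barrier} is a walk $(c_0,\dots,c_k)$ of $H$, with $k\ge0$, such that $c_0,\dots,c_{k-1}\in N$ and $(c_k,c_0)\notin A_H$. Such walks were introduced by Arpin and Linek \cite{AL}.

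\begin{lem}\label{nobarrier}
Suppose that $H$ has no barrier. Then $H$ is looped, and its arcs induce an equivalence relation on $N$. Moreover, if $r\ge\rho(H)$, then reachability by $(H,r)$-walks coincides with reachability by $H$-walks.
\end{lem}

\begin{proof}
Taking $k=0$ shows that $H$ is looped. Taking $k=1$ shows that the reverse of every arc with tail in $N$ is an arc. Together with this symmetry, $k=2$ gives transitivity on $N$.

A shortest $H$-walk between two different vertices visits its ends once. Let $(a_1,b_1),\dots,(a_m,b_m)$ be its transitions at another of its vertices. By minimality, $(a_i,b_j)\notin A_H$ for $i<j$. Thus, for $i<m$, we have $a_i\in N$ and the arc $(a_i,b_i)$ is cyclic. Replacing $(a_m,b_m)$ by the loop $(b_m,b_m)$ gives a ladder, so $m\le\rho(H)\le r$.
\end{proof}

We call the equivalence classes of $N$ simply \emph{classes}. A digraph $H$ without a barrier has
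\begin{itemize}
\item \emph{type I} if there are $g,b,t\in N$ in three different classes;
\item \emph{type II} if there are $g,b\in N$ in different classes and $h,h'\in U$, possibly equal, with $(g,h),(b,h')\in A_H$;
\item \emph{type III} if there are $g,b\in N$ in different classes and $h\in U$ with $(g,h),(b,h)\notin A_H$.
\end{itemize}
To see that no other case needs a reduction we use a lemma on relations. For $\gamma=\varnothing$ it is the finite case of the theorem in \cite{SSW}. Relations are composed from left to right.

\begin{lem}\label{relations}
Let $\alpha$ and $\beta$ be reflexive and transitive relations on a finite set $V$, and let $\gamma\subseteq\beta$ satisfy $\beta\gamma\subseteq\gamma$. Put $R=\alpha\cup\beta\cup\gamma\alpha$. Then some $K\subseteq V$ has no two different $R$-related elements, and for each $v\in V$ contains an element $k$ with $vRk$.
\end{lem}

\begin{proof}
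The hypotheses give $\gamma R\subseteq R$ and $\beta(\beta\cup\gamma\alpha)\subseteq R$. Write $vRK$ if $vRk$ for some $k\in K$, and similarly for the other relations. Put
\[
Y(K)=\{v\colon v\alpha K\},\qquad Z(K)=\{v\colon v\beta K\}.
\]
Call $K$ \emph{admissible} if no two of its elements are $\alpha$-related and $vRK$ for every $v\in V$. Taking one element from each terminal strong component of $\alpha$ gives an admissible set. Call $k\in K$ \emph{bad} if $k\gamma w$ for some $w\in Y(K)$ outside the strong $\alpha$-component of $k$. Choose an admissible $K$ which minimizes $|Y(K)|$, then minimizes the number of bad elements, and then maximizes $|Z(K)|$.

Suppose that $kRk'$ for different $k,k'\in K$. Then $(k,k')\in\beta\cup\gamma\alpha$, so
\begin{equation}\label{pass}
v\beta k\quad\text{implies}\quad vRk'.
\end{equation}
Let $Y=Y(K)$ and let $Q$ be the strong $\alpha$-component of $k$. The set $K$ is a transversal of the terminal components of $\alpha$ on $Y$. Extend $K\setminus\{k\}$ to a transversal $K'$ of the terminal components of $\alpha$ on $Y\setminus Q$. Then $Y(K')=Y\setminus Q$.

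Assume first that $qRK'$ for every $q\in Q$. Then $wRK'$ for every $w\in Y$. If $vRk$, then $v\in Y$, or $v\beta k$, or $v\gamma w$ for some $w\in Y$. In each case $vRK'$. So $K'$ is admissible, contrary to the minimality of $|Y|$.

Hence $qRK'$ fails for some $q\in Q$. Let $K''=(K\setminus\{k\})\cup\{q\}$. Then $Y(K'')=Y$, and $K''$ is admissible by \eqref{pass}. The element $q$ is not bad in $K''$, since otherwise $qRK'$. The status of the elements of $K\setminus\{k\}$ is unchanged, so by the choice of $K$ the element $k$ is not bad either. This excludes $(k,k')\in\gamma\alpha$, and therefore $k\beta k'$. It follows that $Z(K)\subseteq Z(K'')$. But $q\in Z(K'')$, whereas $q\notin Z(K)$ by \eqref{pass} and the choice of $q$. This contradicts the maximality of $|Z(K)|$.
\end{proof}

\begin{cor}\label{cases}
If $H$ is not panchromatic, then it has a barrier or it has type I, II or III.
\end{cor}

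\begin{proof}
Suppose that $H$ has no barrier and none of the three types, and let $D$ be $H$-arc-colored. We express reachability by $H$-walks in $D$ as the relation $R$ of Lemma \ref{relations}. Let $v\gamma w$ mean that some $H$-walk from $v$ to $w$ has a last arc whose color is in $U$.

If there is at most one class, let $\alpha$ be reachability using colors in $N$, and let $\beta$ be the union of $\gamma$ with equality. Cutting an $H$-walk after its last arc with color in $U$, if there is one, shows that reachability by $H$-walks is $\alpha\cup\gamma\alpha=R$.

Otherwise there are exactly two classes $N_1$ and $N_2$. As $H$ does not have type II, we may assume that there is no arc from $N_1$ to $U$. As it does not have type III, all arcs from $N_2$ to $U$ are present. Let $\alpha$ and $\beta$ be reachability using colors in $N_1$ and in $N_2\cup U$, respectively. Every walk of either kind is an $H$-walk. A color in $N_1$ can be followed only by a color in $N_1$, and preceded only by one in $N_1\cup U$. So reachability by $H$-walks is again $R$.

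In both cases $\alpha$ and $\beta$ are reflexive and transitive, $\gamma\subseteq\beta$, and $\beta\gamma\subseteq\gamma$. Hence $D$ has a kernel by $H$-walks.
\end{proof}

The case of one class is treated in \cite{GS}. The case of two classes includes the looped digraph whose other arcs are $(h,g)$, $(h,b)$ and $(b,h)$. This digraph must therefore be removed from the list of obstructions that \cite{GH} derives from \cite{GS}.

\section{The reduction for $r<\rho(H)$}\label{sec:red}

Throughout this section $r<\rho(H)$, and $(a_0,b_0),\dots,(a_r,b_r)$ is a fixed ladder. We construct a gadget that acts as a single vertex whose outgoing arcs are present exactly when a given formula is satisfiable. The difficulty is to keep the other vertices of the gadget out of the kernel, and to prevent a walk from crossing several gadgets. Colors alone need not achieve this, since $H$ may be panchromatic. Instead we force a walk to use up its $r$ visits to certain vertices.

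For $0\le i\le j\le r$ there is a walk in $H$ from $b_i$ to $a_j$, passing through $a_i$ and $b_j$. Fix such a walk which begins by going three times around a cycle through $(a_i,b_i)$. An \emph{$(i,j)$-link} is a path with new inner vertices, whose ends may coincide, and whose sequence of colors is this walk. We say that the link \emph{starts at level $i$} and \emph{ends at level $j$}. By the definition of a ladder:
\begin{itemize}
\item[$(*)$] An $H$-walk that arrives at a vertex at level $i$ may leave it at level $i$, and cannot leave it at a higher level.
\end{itemize}

Let $\varphi$ be a 3-CNF formula with at least one clause. Create a vertex, called a \emph{gate}, for each occurrence of a literal in $\varphi$. We define acyclic digraphs $L_0,\dots,L_r$, called \emph{layers}, where $L_i$ has a single source $p_i$ and a single sink $q_i$. They encode $\varphi$ in the manner of paths with forbidden pairs \cite{GMO}.
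\begin{itemize}
\item $L_0$ is a chain of blocks, one for each variable. A block consists of two parallel routes, one through the gates of the positive occurrences of the variable and one through the gates of its negative occurrences. Thus the paths from $p_0$ to $q_0$ correspond to truth assignments, each path containing exactly the gates that its assignment makes false.
\item For $0<i<r$, the layer $L_i$ is a single path through all gates.
\item $L_r$ is a chain of blocks, one for each clause. A block consists of parallel routes, each through one gate of the clause.
\end{itemize}
By adding vertices at which routes split and merge two at a time, we arrange that every layer has $\Delta^+,\Delta^-\le2$. We also arrange that, within each layer, the source has out-degree one, the sink has in-degree one, and every gate has in-degree and out-degree one. Identify $p_0,\dots,p_{r-1}$ into one vertex $x$. The layers have no common vertices other than $x$ and the gates.

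The gadget $B(\varphi)$ has four further named vertices $s,y,e,z$ and is built as follows.
\begin{enumerate}
\item[(1)] Replace each arc of $L_i$ by an $(i,i)$-link. For $i<r$, add an $(i,i+1)$-link from $q_i$ to $p_{i+1}$.
\item[(2)] Add the arc $(s,x)$ with color $a_0$ and the arc $(x,z)$ with color $b_r$. For the purposes of $(*)$ they have levels $0$ and $r$.
\item[(3)] Add $(r,r)$-links from $p_r$ to $e$, from $q_r$ to $y$, from $y$ to $e$, and from $e$ to $x$. The link from $y$ to $e$ is the \emph{exit}.
\item[(4)] For $0\le i\le r-2$, add an $(i,i+1)$-link from $y$ to itself. Add an $(r-1,r)$-link from $y$ to $q_r$. From the second vertex of this last link add an arc to $s$, with the same color as the second arc of the link.
\end{enumerate}
The gates and $x$ have in-degree and out-degree $r+1$. The vertex $y$ has in-degree $r$ and out-degree $r+1$. All other in-degrees and out-degrees are at most $2$.

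\begin{lem}\label{absorb}
In $B(\varphi)$, every vertex other than $s$ reaches $z$.
\end{lem}

\begin{proof}
There is an arc from $x$ to $z$. From any other vertex of a layer $L_i$ with $i<r$, of its links, or of the link leaving $q_i$, follow the layers in order to $p_r$ and continue through $e$ and $x$ to $z$. This walk meets each gate at most once in each of $L_i,\dots,L_{r-1}$. It visits $x$ as each of $p_{i+1},\dots,p_{r-1}$ and once more after $e$. So it is an $(H,r)$-walk.

From a vertex of $L_r$ or of its links, there is an $H$-path through $q_r,y,e,x$ to $z$. The vertices on the links in (3) lie on the walks just described. Finally, from an inner vertex of a link in (4), follow those links in increasing order of level to $q_r$, and continue through $y,e,x$ to $z$. This walk arrives at $y$ at most once at each of the levels $1,\dots,r$, and repeats no other vertex.
\end{proof}

\begin{lem}\label{froms}
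In $B(\varphi)$, the vertex $s$ does not reach $z$. If $\varphi$ is satisfiable, some $(H,r)$-walk from $s$ traverses the exit. Otherwise, no $(H,r)$-walk from $s$ uses an arc of the exit.
\end{lem}

\begin{proof}
Let $W$ be an $(H,r)$-walk from $s$, and let $i<r$. Let $\mathcal L_i$ consist of the arc $(s,x)$, the links of $L_0,\dots,L_i$, and the links leaving $q_0,\dots,q_{i-1}$. Every member of $\mathcal L_i$ ends at a vertex of $L_0\cup\dots\cup L_i$, at level at most $i$. Unless this vertex is $q_i$, everything that leaves it at level at most $i$ is again in $\mathcal L_i$. By $(*)$, the walk $W$ stays in $\mathcal L_i$ as long as it has not visited $q_i$.

Suppose that $W$ visits $q_i$, and read it backwards from the first such visit. The last link belongs to $L_i$. By $(*)$, a link of $L_i$ can be preceded only by a member of $\mathcal L_i$ that ends at level $i$. This member is another link of $L_i$, or else it ends at $x$ and is the link from $q_{i-1}$ (the arc $(s,x)$ if $i=0$). Hence $W$ contains a path $P_i$ from $x$ to $q_i$ formed by links of $L_i$. If $i>0$, it has visited $q_{i-1}$ before $P_i$.

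Consequently, by its first visit to $q_{r-1}$, the walk has traversed $P_0,\dots,P_{r-1}$. It has then visited $x$ at least $r$ times and cannot return to $x$. Before that visit, or throughout if there is none, it stays in $\mathcal L_{r-1}$. Thus it never uses $(x,z)$.

Now suppose that $W$ uses an arc of the exit, so that it visits $y$. Its first visit to $y$ comes from $q_r$, and its first visit to $q_r$ is by a link of $L_r$. Reading backwards and using $(*)$ again, we find in $W$ a path $P_r$ from $p_r$ to $q_r$ formed by links of $L_r$. The only link into $p_r$ comes from $q_{r-1}$, so $W$ contains all of the arc-disjoint paths $P_0,\dots,P_r$. Every gate lies on $P_1,\dots,P_{r-1}$, so no gate lies on both $P_0$ and $P_r$. The assignment corresponding to $P_0$ therefore makes a literal true in each clause.

Conversely, a satisfying assignment gives paths $P_0,\dots,P_r$ through the layers such that $P_0$ and $P_r$ share no gate. Start at $s$, traverse these paths in order, go to $y$ and traverse the exit. This is an $(H,r)$-walk.
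\end{proof}

\begin{lem}\label{enter}
Add to $B(\varphi)$ an arc of color $a_0$ from a new vertex to $y$. Among the $(H,r)$-walks starting with this arc, one ends at $s$, and none contains $z$ or an arc of the exit.
\end{lem}

\begin{proof}
Traverse the $r-1$ closed links at $y$ in order, take the first arc of the link to $q_r$, and then the arc to $s$. This $H$-walk visits $y$ exactly $r$ times and repeats no other vertex.

Consider any $(H,r)$-walk starting with the new arc. We show by induction that its $k$th arrival at $y$, for $k\le r$, is at level at most $k-1$. The first arrival is at level $0$. If the claim holds for some $k<r$, the walk can leave $y$ only at a level $i\le k-1\le r-2$. It then follows a closed link, and its next arrival is at level $i+1\le k$.

So the walk never leaves $y$ at level $r$, and it cannot enter the exit. It stays on the links in (4) and the link from $q_r$ to $y$ unless it visits $s$. After visiting $s$ it cannot reach $z$, by Lemma \ref{froms}.
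\end{proof}

Let $G$ be a loopless digraph with $\Delta^-\le1$ and $\Delta^+\le2$, with a formula $\varphi_v$ assigned to each vertex $v$. Obtain $G^*$ from $G$ by deleting the outgoing arcs of every vertex whose formula is unsatisfiable.

To construct $D_G$, take disjoint gadgets $B_v=B(\varphi_v)$ for $v\in V_G$, with vertices $s_v,y_v,z_v$ and so on. For each arc $(u,v)$ of $G$ add one arc, according to the following rule.
\begin{itemize}
\item If $(b_r,a_0)\notin A_H$, choose an inner vertex of the exit of $B_u$ that is entered with color $a_r$. Add an arc of color $b_r$ from it to $s_v$.
\item If $(b_r,a_0)\in A_H$, choose an inner vertex of the exit of $B_u$ that is entered with color $b_r$. Add an arc of color $a_0$ from it to $y_v$.
\end{itemize}
Each exit has at least two vertices of each kind, so we give the new arcs different tails. Then $D_G$ has $\Delta^+,\Delta^-\le r+1$, and it is constructed in polynomial time.

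\begin{lem}\label{simulate}
The digraph $D_G$ has an $(H,r)$-kernel if and only if $G^*$ has a kernel.
\end{lem}

\begin{proof}
By Lemma \ref{froms}, an $(H,r)$-walk from $s_u$ cannot reach $z_u$ inside $B_u$, and it can pass directly from $B_u$ to $B_v$ if and only if $(u,v)$ is an arc of $G^*$. Suppose that it does so. If $(b_r,a_0)\notin A_H$, it stops at $s_v$, because the only arc leaving $s_v$ has color $a_0$. Otherwise Lemma \ref{enter} shows that it can be continued to $s_v$, but can neither reach $z_v$ nor leave $B_v$. Hence $s_u$ reaches no vertex $z_v$, and for $v\ne u$ it reaches $s_v$ exactly when $(u,v)$ is an arc of $G^*$.

Each $z_v$ is a sink and so belongs to every $(H,r)$-kernel. By Lemma \ref{absorb}, it absorbs every vertex of $B_v$ other than $s_v$ and itself, and none of these can be in the kernel. The $(H,r)$-kernels of $D_G$ are therefore exactly the sets $\{z_v\colon v\in V_G\}\cup\{s_v\colon v\in S\}$, where $S$ is a kernel of $G^*$.
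\end{proof}

\section{Main results}\label{sec:main}

We use the following criterion of Wagner \cite{W}; see also \cite{HHR}. A problem is $\Theta_2^p$-hard if there is a polynomial time map with this property: every list $\varphi_1,\dots,\varphi_{2k}$ of 3-CNF formulas in which the satisfiable ones come first is sent to a positive instance if and only if the number of satisfiable formulas is odd.

\begin{thm}\label{theta}
If $r<\rho(H)$, then the $(H,r)$-kernel problem is $\Theta_2^p$-hard for digraphs with $\Delta^+,\Delta^-\le r+1$.
\end{thm}

\begin{proof}
Take such a list, with $j$ satisfiable formulas. Let $G$ consist of a cycle $(t_0,t_1,t_2,t_0)$ and a path $(t_0,w_0,w_1,\dots,w_{2k+1})$. Assign $\varphi_i$ to $w_i$ for $1\le i\le2k$, and a fixed satisfiable formula to every other vertex.

In $G^*$ the vertices $w_i$ induce the path $(w_0,\dots,w_{j+1})$ together with isolated vertices. This part has a unique kernel, which contains $w_0$ exactly when $j$ is odd. In that case adding $t_2$ gives a kernel of $G^*$. If $j$ is even, a kernel of $G^*$ would contain a kernel of the $3$-cycle, which does not exist. Now apply Lemma \ref{simulate} and Wagner's criterion.
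\end{proof}

We turn to the planar reductions. For barriers we use subdivision and pendant arcs, as in \cite{AL} and \cite{GH}.

\begin{prop}\label{barrier}
If $H$ has a barrier, then it is not panchromatic, and for every $r$ the $(H,r)$-kernel problem is $NP$-hard for planar digraphs with $\Delta^+,\Delta^-\le2$. If $H$ is looped, these can be taken bipartite.
\end{prop}

\begin{proof}
Let $(c_0,\dots,c_k)$ be a barrier. If $H$ is looped, then $k\ge1$, and by repeating $c_0$ we may assume that $k$ is odd. Let $G$ be a planar digraph with $\Delta^+,\Delta^-\le2$. Replace each of its arcs by a path colored $c_0,\dots,c_k$. From the inner vertex entered with color $c_i$, add an arc to a new sink, with a color not dominated by $c_i$. The resulting digraph has the required form.

Every $(H,r)$-kernel contains the new sinks, and these absorb the inner vertices. A vertex of $G$ reaches no new sink. Since $(c_k,c_0)\notin A_H$, the other vertices of $G$ that it reaches are exactly its out-neighbors in $G$. So an $(H,r)$-kernel exists if and only if $G$ has a kernel. Hardness follows from Fraenkel's theorem \cite{F}, and taking $G$ to be a $3$-cycle shows that $H$ is not panchromatic.
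\end{proof}

The next reduction follows Chv\'atal's \cite{C} in representing each clause by a digraph without a kernel. An example without a kernel for type III was first given in \cite{AL}.

\begin{thm}\label{types}
If $H$ has type I, II or III, then it is not panchromatic, and the kernel by $H$-walks problem is $NP$-hard for planar bipartite digraphs with $\Delta^+,\Delta^-\le2$.
\end{thm}

\begin{proof}
Satisfiability is $NP$-complete for formulas with at most three literals per clause and a planar variable--clause incidence graph \cite{L}. Fix such a formula and a plane drawing of its incidence graph. We use the colors named in the definition of the type.

For a variable with $d$ occurrences take a cycle of length $2d+2$, colored alternately $g$ and $b$. A vertex of this cycle is \emph{positive} if it is entered with color $b$, and \emph{negative} otherwise. Reserve disjoint pairs of consecutive vertices for the occurrences, in the cyclic order of the drawing.

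For each clause take a path $(v_1,\dots,v_7)$. In types II and III, extend it to a cycle $(v_1,\dots,v_{14},v_1)$. The arc of this path or cycle leaving $v_i$ has color $b$ for odd $i$ and $g$ for even $i$. Then add the following.
\begin{itemize}
\item In type I, a path from $v_7$ to $v_1$ colored $t,t$.
\item In type II, a path from $v_{14}$ to $v_7$ colored $g,g,h$, and a path from $v_7$ to $v_{14}$ colored $b,b,h'$.
\item In type III, the arcs $(v_7,v_{14})$ and $(v_{14},v_7)$, both colored $h$.
\end{itemize}
Each inner vertex of an added path is entered with a color in $N$. Give it an arc to a new sink, with a color from a different class.

Number the literals of the clause in the cyclic order of the drawing. If the $j$th literal is positive, add an arc of color $b$ from $v_{2j-1}$ to the positive vertex reserved for it. If it is negative, add an arc of color $g$ from $v_{2j}$ to the negative vertex reserved for it.

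Each clause gadget can be drawn with $v_1,\dots,v_6$ in order on its outer face, so the digraph is planar. It has $\Delta^+,\Delta^-\le2$. Placing the positive vertices and the $v_i$ with even $i$ on one side, and the negative vertices and the $v_i$ with odd $i$ on the other, extends to a bipartition.

Call the $v_i$ and the vertices of the variable cycles \emph{main} vertices. The sinks absorb the inner vertices of the added paths, and no main vertex reaches a sink. So we must decide whether reachability among the main vertices has a kernel. A main vertex other than $v_7$ and $v_{14}$ reaches only itself and its out-neighbors. In type I, the only other main vertex reached by $v_7$ is $v_1$. In types II and III, the main vertices reached by each of $v_7$ and $v_{14}$ are $v_1,v_7,v_8,v_{14}$.

Let $K$ be a kernel. On each variable cycle it consists of all positive or of all negative vertices; declare the variable true in the first case. Suppose that a clause is false. In its gadget, for $i\notin\{7,14\}$, we have $v_i\in K$ if and only if $v_{i+1}\notin K$. Thus $K$ contains both of $v_1,v_7$ or neither. As $v_7$ reaches $v_1$, it contains neither. In types II and III the same argument excludes $v_8$ and $v_{14}$. So $v_7$ is not absorbed, a contradiction.

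Conversely, given a satisfying assignment, take the corresponding vertices of the variable cycles. In each clause gadget some $v_i$ with $i\le6$ now has an out-neighbor that has been taken. Leave $v_i$ out. Go through $v_{i-1},\dots,v_1$, taking a vertex exactly when none of its out-neighbors has been taken. Take $v_7$ exactly when $v_1$ was not taken, and treat $v_6,\dots,v_{i+1}$ by the previous rule. In types II and III also take $v_9,v_{11},v_{13}$; the vertex $v_{14}$ is absorbed by $v_1$ or $v_7$. This gives a kernel.

Thus a kernel exists if and only if the formula is satisfiable. In particular, $H$ is not panchromatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) follows from Theorems \ref{upper} and \ref{theta}. Let $r\ge\rho(H)$. If $H$ is panchromatic, it has no barrier by Proposition \ref{barrier}, and (i) follows from Lemma \ref{nobarrier}.

Suppose that $H$ is not panchromatic. The problem is in $NP$ by Theorem \ref{upper}. If $H$ has a barrier, Proposition \ref{barrier} gives (ii). Otherwise $H$ has type I, II or III by Corollary \ref{cases}, and its $(H,r)$-kernels are the kernels by $H$-walks by Lemma \ref{nobarrier}. Theorem \ref{types} now gives (ii).
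\end{proof}

\begin{proof}[Proof of Corollary \ref{paths}]
The condition on $a$ and $b$ says precisely that $\rho(H)\ge2$. A panchromatic digraph is looped, and a looped digraph has $\rho(H)\le1$ exactly when it is transitive. By Theorem \ref{main}, it remains to show that a looped transitive $H$ is panchromatic if and only if it has at most two strong components.

If it has at most two, then no arc leaves a component contained in $N$, so there is no barrier. Either there is at most one class, or there are two and $U=\varnothing$. So $H$ is panchromatic by Corollary \ref{cases}. Conversely, let $H$ be panchromatic. It has no barrier, and transitivity excludes arcs from $N$ to $U$. Its strong components are thus the classes and, if it is nonempty, $U$. Three components would give type I or III, contrary to Theorem \ref{types}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

One additional visit can take the problem from the hardest case to the easiest. Let $H$ be the looped complete digraph on three vertices with one arc between different vertices removed. This is the pattern for which the existence of kernels by paths was left undecided in \cite{BGH}. It has $\rho(H)=2$, no barrier and one class. So the problem is $\Theta_2^p$-complete for $r=1$ and trivial for every $r\ge2$.

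The degree bound in Theorem \ref{main}(iii) is optimal unless $NP=coNP$. Indeed, a shortest $H$-walk repeats no arc. If $\Delta^+\le r$ or $\Delta^-\le r$, it is therefore an $(H,r)$-walk, and the problem is in $NP$.

In part (ii), bipartiteness cannot be required for every $H$. A single loopless vertex gives the ordinary kernel problem, and digraphs without odd cycles have kernels \cite{R}. Nor can the degree bounds be strengthened to Fraenkel's $\Delta\le3$, as the following pattern of type III shows.

\begin{prop}
Let $H$ be the looped digraph on $\{g,b,h\}$ whose other arcs are $(h,g)$ and $(h,b)$. Every $H$-arc-colored digraph with $\Delta\le3$ has a kernel by $H$-walks.
\end{prop}

\begin{proof}
Let $T$ be the union of the terminal strong components of the spanning subdigraph formed by the arcs of color $h$. As $h$ is universal, it suffices to find a subset of $T$ that is independent by $H$-walks and absorbs one vertex of each of these components. Call a component $X$ \emph{open} if $|X|\ge2$ and some $k_X\in X$ has an outgoing arc of color $g$ or $b$. Since $\Delta\le3$, the only arc entering $k_X$ has color $h$. Every $H$-walk ending at $k_X$ thus uses only the color $h$, and no vertex of $T\setminus X$ reaches $k_X$.

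Let $S$ consist of one vertex from each terminal component that is not open. An $H$-walk between different vertices of $S$ uses only the color $g$ or only the color $b$. By Lemma \ref{relations} with $\gamma=\varnothing$, reachability on $S$ has a kernel $K$. Adding $k_X$ for every open $X$ whose vertices do not reach $K$ gives the required set.
\end{proof}

The construction in Section \ref{sec:red} is not planar in general, so Theorem \ref{main} leaves the following question open.

\begin{problem}
For which $H$ and $r<\rho(H)$ does the $(H,r)$-kernel problem remain $\Theta_2^p$-complete for planar digraphs?
\end{problem}

\end{document}
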